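\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Edge colorings of odd graphs]
{Edge colorings of odd graphs and relation to cyclic bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd graph $O_k$ is proven to have chromatic index $k$ unless $k=3$ or $k$ is a power of two. This settles, for every $k$, a problem posed by Biggs in 1972 and confirms a conjecture of Fiorini and Wilson. For $k\ge 6$ not a power of two, a signed pairing of coordinates is used to split $O_k$ into two regular bipartite spanning subgraphs. The same construction yields $k$ disjoint maximum matchings when $k\ge 8$ is a power of two, as well as the growth rate of the number of $k$-edge-colorings.
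\end{abstract}

\maketitle

\section{Introduction}

Meredith and Lloyd~\cite{ML} showed that the edges of the odd graph $O_k$ can be properly colored with $k$ colors when $k=5$ and $k=6$. Here $O_k$ is the $k$-regular graph on the $(k-1)$-subsets of a $(2k-1)$-set in which disjoint sets are adjacent. They were answering a question of Biggs~\cite{B1}, who had presented the case $k=6$ as a scheduling problem for the eleven footballers of Croam. No such coloring exists for the Petersen graph $O_3$. Nor does one exist when $k$ is a power of two, since these are the values for which $O_k$ has odd order. Fiorini and Wilson~\cite{FW} conjectured that there are no other exceptions; see also the survey~\cite{B2}. To our knowledge, the published cases are $k=5,6,7$. We prove the conjecture for all $k$.

Our construction gives more than a coloring. For every $k\ge 6$ that is not a power of two, it splits $O_k$ into two regular bipartite spanning subgraphs, each of which can be colored by K\"onig's theorem. We cut the ground set into two halves and one extra point, and call a vertex a tie if it meets the halves equally. The graph is bipartite away from the ties. Each tie is given a sign, which decides how its edges are shared between the two subgraphs. These choices unbalance the degrees of nearby vertices, and the main task is to restore the balance by an explicit weighting $\psi$ of the edges.

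The sign rule resembles bracketing. Hersh and Schilling~\cite{HS} decomposed the poset of binary necklaces into symmetric chains by matching 0's with 1's cyclically, adapting the rule of Greene and Kleitman~\cite{GK}. Their matching is invariant under rotation, and their lowering operator changes only unmatched letters. We cut words into fixed blocks of length two, call the blocks $01$ and $10$ brackets, and attach a minus sign to each bracket $10$. Rotating a bracket then reverses the sign, so the two ways of erasing a bracket cancel. This both limits the imbalance and allows us to dispose of it within a few steps of the ties.

Other work on factors of odd graphs has gone in different directions. Johnson and Kierstead~\cite{JK} gave explicit decompositions into 2-factors and at most one perfect matching, but a 2-factor splits into matchings only if its cycles are even. M\"utze, Nummenpalo and Walczak~\cite{MNW} found a Hamilton cycle in $O_k$ for all $k\ge4$. Merino, M\"utze and Namrata~\cite{MMN} used cyclic bracketing to extend this to Kneser graphs, and Brada\v{c} and Janzer~\cite{BJ} recently obtained many edge-disjoint Hamilton cycles in Kneser graphs from expansion. Ferber and Jain~\cite{FJ} constructed and counted 1-factorizations of $d$-regular graphs whose nontrivial eigenvalues have absolute value at most $d^{1-\epsilon}$. Their argument also ends with K\"onig's theorem. It does not apply to $O_k$, which has the eigenvalue $-(k-1)$.

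The conjecture is proved in Section~\ref{sec:main}; the single case $k=5$ is quoted from~\cite{ML}. Section~\ref{sec:two} shows that when $k\ge 8$ is a power of two, deleting $k/2$ edges makes $O_k$ colorable with $k$ colors, which is best possible. Section~\ref{sec:count} counts the colorings. We use three classical facts, all found in~\cite{S2}. A bipartite graph of maximum degree $r$ is $r$-edge-colorable (K\"onig). A simple graph of maximum degree $r$ is $(r+1)$-edge-colorable (Vizing). The incidence matrix of a bipartite graph is totally unimodular.

\section{Edge coloring of odd graphs}\label{sec:main}

Let $k\ge 6$, and put $m=k-1$ and $t=\lfloor m/2\rfloor$. Write the ground set as $P\sqcup Q\sqcup\{\infty\}$ with $|P|=|Q|=m$. A bar denotes the complement within $P$ or within $Q$.

We use a standard model of $O_k$, as in~\cite{MNW}. The vertices are the pairs $(u,v)$ with $u\subseteq P$, $v\subseteq Q$ and $|u|+|v|\in\{2t,2t+1\}$. A \emph{cover edge} joins two pairs that differ by adding one element. An \emph{antipodal edge} joins $(u,v)$ to $(\bar u,\bar v)$ whenever $|u|+|v|=m$. For $m$ even, the isomorphism with $O_k$ sends a pair of size $m$ to $u\cup v$ and a pair of size $m+1$ to $\bar u\cup\bar v\cup\{\infty\}$. For $m$ odd, it sends a pair of size $m$ to $\bar u\cup\bar v$ and a pair of size $m-1$ to $u\cup v\cup\{\infty\}$.

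The \emph{layer} of $(u,v)$ is the absolute value of $|u|-|v|$. The vertices of layer 0 are the \emph{ties}; they have $|u|=|v|=t$. Every other vertex has a \emph{side} $\eta=\pm1$, the sign of $|u|-|v|$. We write it as $[w,y]_\eta$, where $w$ is the larger of $u,v$ and $y$ is the smaller. A tie $(u,v)$ may be written as $[u,v]_+$ or as $[v,u]_-$.

Cover edges join consecutive layers, and we call them \emph{outward} or \emph{inward} according as they raise or lower the layer. A tie has $m-t$ cover edges to each side. The next layers are as follows.
\[
\begin{array}{c|c|c|l}
\text{layer} & (|w|,|y|) & \text{inward edges} & \text{outward edges}\\ \hline
1 & (t+1,t) & t+1 & t,\ \text{deleting from } y\\
2 & (t+1,t-1) & m-t+1 & m-t-1,\ \text{adding to } w\\
3 & (t+2,t-1) & t+2 & t-1,\ \text{deleting from } y
\end{array}
\]
Antipodal edges join $[w,y]_\eta$ to $[\bar y,\bar w]_{-\eta}$, and they occur in the layers congruent to $m$ modulo 2.

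\begin{definition}
A \emph{signing} is a function $g$ from the ties to $\{\pm1\}$. If $m$ is even, we require $g(\bar u,\bar v)=-g(u,v)$. A \emph{weighting} for $g$ is a function $\psi$ from the edges to $[-1,1]$ such that:
\begin{enumerate}
\item[(W1)] an edge from a tie $z$ to a vertex on side $\eta$ has weight $\eta g(z)$;
\item[(W2)] the weights at each vertex sum to $0$ if $m$ is odd, and to $-1$ if $m$ is even.
\end{enumerate}
The edges in (W1) are called \emph{forced}, and all other edges are \emph{free}.
\end{definition}

\begin{proposition}\label{prop:round}
If some signing has a weighting, then $O_k$ is the edge-disjoint union of two regular bipartite spanning subgraphs, of degrees $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.
\end{proposition}

\begin{proof}
Define two vertex colorings $f_+$ and $f_-$. On a vertex $(u,v)$ of side $\eta$, both take the value $\eta(-1)^{|u|+|v|}$. On ties, let $f_\pm=\pm g$. Both colorings give different colors to the ends of every free edge; for antipodal edges between ties this is the condition in the definition of a signing. A vertex of layer 1 and side $\eta$ has color $-\eta$. Hence a forced edge of weight $1$ is properly colored by $f_+$, and one of weight $-1$ is properly colored by $f_-$.

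The numbers $(1+\psi(e))/2$ lie in $[0,1]$, sum to $\lfloor k/2\rfloor$ at each vertex, and are integers on the forced edges. The free edges form a bipartite graph. By total unimodularity, we may change the numbers on free edges to 0's and 1's without changing any vertex sum. Let $G_+$ consist of the edges that now have value 1, and $G_-$ of those with value 0. These graphs have the required degrees, and $f_\pm$ is a proper 2-coloring of $G_\pm$.
\end{proof}

\begin{example}\label{ex:six}
Let $k=6$, so that $t=2$, and identify both $P$ and $Q$ with $\mathbb Z_5$. Let $\kappa(\{i,j\})$ be $1$ if $i-j=\pm1$ and $-1$ otherwise. No triangle is monochromatic under $\kappa$, and each point lies in two pairs of each sign. Take $g(u,v)=\kappa(u)\kappa(v)$. The forced weights at a vertex $[w,y]_\eta$ of layer 1 sum to
\[
\eta\,\kappa(y)\sum_{p\in w}\kappa(w-p)=\pm1 .
\]
Give each of its two outward edges minus one half of this sum, and give all remaining edges weight 0. The sum at a vertex $[w,\{i\}]_\eta$ of layer 2 is a multiple of $\sum_{j\ne i}\kappa(\{i,j\})=0$. So we have a weighting.
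\end{example}

From now on assume $t\ge3$. We will choose $g$ by bracketing and then build $\psi$ one layer at a time, working outward from the ties.

\begin{definition}
Regard subsets of $P$, and likewise of $Q$, as binary words. Cut the positions into $t$ \emph{blocks} of two consecutive positions. When $m$ is odd there is one \emph{spare} position left over, denoted $*$. Within each block, match a 0 with a 1 that follows it cyclically. The block is then a \emph{bracket} if it reads $01$ or $10$, and is unmatched if it reads $00$ or $11$.

A bracket $01$ has sign $1$. A bracket $10$ wraps around and has sign $-1$. Let $s(a)$ be the number of brackets of a word $a$, and let $\chi(a)$ be the product of their signs. If $a$ has an unmatched block, let $\sigma(a)$ be $1$ or $-1$ according as the first such block is $11$ or $00$. A $t$-set $a$ is a \emph{transversal} if $s(a)=t$, and a \emph{core set} if $s(a)=0$.
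\end{definition}

\emph{Rotating} a block means exchanging its two positions. This preserves the set of brackets and the value of $\sigma$. Rotating a bracket reverses $\chi$. Note also that $\chi(\bar a)=(-1)^{s(a)}\chi(a)$.

\begin{example}
For $m=9$, the word $w=01\,|\,11\,|\,10\,|\,00\,|\,1$ has $s(w)=2$ and $\chi(w)=-1$. Deleting either letter of its second block creates a bracket, and the two resulting words have opposite signs. Only the other three deletions contribute to $\sum_{p\in w}\chi(w-p)$.
\end{example}

\begin{lemma}\label{lem:cancel}
Let $X$ be a set of vertices in which a given block is a bracket. Suppose that $X$ is closed under rotating this block, and that $F\colon X\to\mathbb R$ is reversed by the rotation. If each $x\in X$ places $F(x)$ on the edge that changes the block to $00$, then the total placed at the other end of each such edge is zero. The same holds with $11$ in place of $00$.
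\end{lemma}

\begin{proof}
The other end is reached from exactly two vertices of $X$, and they differ by the rotation.
\end{proof}

\begin{remark}
This is the linear form of the rule that crystal operators ignore bracketed letters. The tensor $01-10$ spans the trivial $\mathfrak{sl}_2$-module, so the raising and lowering operators annihilate it.
\end{remark}

The function $\chi(u)\chi(v)$ is nearly the signing we want. It needs adjustment because complementation fixes it when $m$ is even, and because it does not vary on core sets. For $m$ even we use the following lemma.

\begin{lemma}\label{lem:theta}
Let $m=2t$ with $t\ge3$. There is a function $\theta$ from the $t$-subsets of $Q$ to $\{\pm1\}$ such that $\theta(\bar v)=(-1)^{t+1}\theta(v)$, and such that every $(t+1)$-set contains $t$-subsets of both signs.
\end{lemma}

\begin{proof}
Identify the union $B$ of the first three blocks with $\mathbb Z_5\cup\{o\}$. Give the triple $\{o,i,j\}$ and its complement in $B$ the sign $\pi=\kappa(\{i,j\})$. By the two properties of $\kappa$ in Example~\ref{ex:six}, every 4-subset of $B$ contains triples of both signs. Define
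\[
\theta(v)=\begin{cases}
\pi(v\cap B)\,\chi(v\setminus B) & \text{if all blocks outside $B$ are brackets},\\
\sigma(v\setminus B)\,\chi(v) & \text{otherwise},
\end{cases}
\]
where $v\setminus B$ is read as a word on the remaining $t-3$ blocks. Complementation multiplies the first expression by $(-1)^{t-3}$. It multiplies the second by $-(-1)^{s(v)}$, and $s(v)\equiv t\pmod 2$.

Now let $|w|=t+1$. If a block of $w$ outside $B$ reads $11$, then the two deletions from that block have opposite signs. If all blocks outside $B$ are brackets, then $|w\cap B|=4$ and $\pi$ supplies both signs. In the remaining case some block outside $B$ reads $00$ and $|w\cap B|\ge5$. Then a block inside $B$ reads $11$, and the two deletions from it have opposite signs by the second formula.
\end{proof}

For $m$ odd, a core set consists of $\lfloor t/2\rfloor$ whole blocks, together with $*$ if $t$ is odd. So $P$ and $Q$ each have $\binom{t}{\lfloor t/2\rfloor}$ core sets. By Lucas' theorem this number is odd exactly when $t+1$, and hence $k=2t+2$, is a power of two. For the rest of this section assume that $k$ is not a power of two. When $m$ is odd, identify $P$ with $Q$ and fix a function $h$ from the core sets to $\{\pm1\}$ with sum zero.

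\begin{definition}\label{def:g}
For $m$ even, let
\[
g(u,v)=\begin{cases}
\chi(u)\theta(v) & \text{if $u$ is a transversal},\\
\sigma(u)\chi(u)\chi(v) & \text{otherwise}.
\end{cases}
\]
For $m$ odd, let $b(v)$ denote the sign of the first block of a transversal $v$, and let
\[
g(u,v)=\begin{cases}
\chi(u)\chi(v)b(v) & \text{if $u$ and $v$ are both transversals},\\
h(u)h(v) & \text{if $u$ and $v$ are both core sets},\\
\chi(u)\chi(v) & \text{otherwise}.
\end{cases}
\]
\end{definition}

For $m$ even we have $s(u)\equiv s(v)\equiv t\pmod2$, so $g(\bar u,\bar v)=-g(u,v)$ in both cases. Thus $g$ is a signing. It has the following rotation property.
\begin{enumerate}
\item[(R)] Rotating a bracket of $u$ reverses $g(u,v)$. So does rotating a bracket of $v$, except possibly when $m$ is even and $u$ is a transversal, or when $m$ is odd, $u$ and $v$ are transversals, and the bracket is the first block.
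\end{enumerate}

Let $x=[w,y]_\eta$ lie in layer 1. Its forced edges have the weights
\[
T_p(x)=\eta\, g([w-p,y]_\eta),\qquad p\in w .
\]
Call $x$ \emph{heavy} if $w$ consists of a transversal together with $*$. This can happen only for $m$ odd. Since $|w|=t+1$, the vertex $x$ is heavy exactly when no block of $w$ reads $11$. The antipode of $x$ is heavy exactly when $y$ is a transversal.

For $m$ odd, give the antipodal edge at each heavy vertex $x$ the weight $-T_*(x)$, and give the other antipodal edges weight 0. This is consistent when both ends are heavy. Indeed, the two ties involved are pairs of transversals, and they differ by rotating all $2t$ blocks. By Definition~\ref{def:g} they have opposite signs, while the two ends of the edge are on opposite sides.

The \emph{load} $\Lambda(x)$ is the sum of the weights of the forced edges at $x$ and of its antipodal edge, if it has one.

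\begin{lemma}\label{lem:trans}
Suppose that $y$ is a transversal. Then rotating any block of $y$ reverses $\Lambda(x)$. Moreover, $|\Lambda(x)|\le t$ if $m$ is odd, and $|\Lambda(x)|\le t-1$ if $m$ is even.
\end{lemma}

\begin{proof}
First let $m$ be even. If $\eta=-1$, then $\Lambda(x)=-\chi(y)\sum_{p\in w}\theta(w-p)$, and Lemma~\ref{lem:theta} applies. If $\eta=1$, then the $T_p$ with $p$ in a block $11$ cancel in pairs by (R). As $w$ has such a block, at most $t-1$ others remain. For each of them $w-p$ is not a transversal, so (R) gives the claim about rotation.

Now let $m$ be odd. If $x$ is heavy, then the antipodal edge cancels $T_*$. The other $t$ weights come from sets $w-p$ containing $*$. These are not transversals, so (R) applies again.

Suppose that $x$ is not heavy. Then at most $t-1$ elements $p\in w$ lie outside the blocks $11$. For these, $w-p$ is not a transversal, so each $T_p$ is reversed by the rotations of $y$. The antipodal edge gets its weight from the heavy vertex $[\bar y,\bar w]_{-\eta}$. Since $\bar w$ is not a transversal, this weight is
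\[
\eta\,\chi(\bar y)\chi(\bar w)=\eta\,(-1)^{t+s(w)}\chi(y)\chi(w).
\]
By (R), the $T_p$ with $p$ in a block $11$ cancel in pairs, with one exception. This occurs when $\eta=-1$, the first block of $w$ is $11$, and all its other blocks are brackets. The two weights from the first block are then both $-\chi(y)\chi(w)$, while the antipodal weight is $\chi(y)\chi(w)$. In every case, the antipodal edge and the blocks $11$ together contribute $\pm\chi(y)\chi(w)$, with a sign unaffected by rotating $y$. Both claims follow.
\end{proof}

When $y$ is not a transversal, we put $s=s(w)$ and $\beta=s(y)<t$. We also put $\varepsilon=1$ if $*\in w$ and $x$ is not heavy, and $\varepsilon=0$ otherwise. The \emph{terms} of $x$ are the $s$ numbers $T_p(x)$ with $p$ in a bracket of $w$, together with the \emph{spare term} $T_*(x)$ if $\varepsilon=1$.

\begin{lemma}\label{lem:terms}
Suppose that $y$ is not a transversal. Then $\Lambda(x)$ is the sum of the terms of $x$. Each term $T_p(x)$ is reversed by rotating any bracket of $y$ or of $w-p$. Furthermore:
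\begin{enumerate}
\item $s+\varepsilon\le t$;
\item if $\varepsilon=1$, then $s\equiv t\pmod 2$ and $s\le t-2$;
\item if $m$ is even, then $\varepsilon=0$, $s\le t-1$ and $s\ne\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exceptions in (R) do not arise when $\eta=-1$, since then $u=y$. When $\eta=1$, the brackets of $w-p$ belong to $u$ and cause no exception. So on both sides the weights from blocks $11$ cancel in pairs. The antipodal edge, if present, cancels $T_*$ when $x$ is heavy and has weight 0 otherwise. This proves the first claim.

For the second, it remains to consider rotating a bracket of $y$ when $\eta=1$. If $m$ is odd, there is no exception because $y$ is not a transversal. If $m$ is even, there is none because $w-p$ still contains a block $11$.

The numbered statements follow from $|w|=t+1$ and $|y|=t$, since $w$ contains a block $11$ unless $x$ is heavy. In particular, for $m$ even we have $s\equiv t+1$ and $\beta\equiv t \pmod 2$.
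\end{proof}

We next move the loads outward. All weights not yet assigned start at 0. To \emph{send} an amount $a$ along an edge from layer $d$ to layer $d+1$ means to add $(-1)^da$ to its weight. Thus the weights at a vertex of layer 1 sum to zero once it has sent out its load, and a later vertex remains balanced if it sends on what it receives. An outward edge is a \emph{bracket edge} if it changes a bracket to $00$ or $11$.

\medskip\noindent
\emph{First step.} Let $x=[w,y]_\eta$ lie in layer 1. If $y$ is a transversal, divide $\Lambda(x)$ equally among the $t$ outward edges, all of which are bracket edges. Otherwise proceed as follows.
\begin{enumerate}
\item[(a)] If $\beta>s$, divide each term equally among the $\beta$ bracket edges.
\item[(b)] If $\beta=s>0$, divide each term other than the spare term equally among the $\beta$ bracket edges. Divide the spare term, if there is one, equally among the other $t-\beta$ outward edges.
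\item[(c)] If $\beta<s$ or $\beta=s=0$, divide each term equally among all $t$ outward edges.
\end{enumerate}

Rotations do not affect which rule applies. By Lemmas~\ref{lem:cancel}, \ref{lem:trans} and~\ref{lem:terms}, everything sent along bracket edges cancels on arrival. We say that the portions of terms sent along other edges \emph{survive}. They come only from rules (b) and (c).

Call $T_p(x)$ a \emph{core term} if $w-p$ and $y$ are both core sets. If a portion of $T_p(x)$ survives and $w-p$ has no bracket, then rule (c) was used with $s\le1$. Hence $\beta=0$, and $T_p(x)$ is a core term. The next step therefore makes sense.

\medskip\noindent
\emph{Second step.} At a vertex $[w,y']_\eta$ of layer 2, take each surviving portion of a term $T_p$ that is not a core term. Divide it equally among the bracket edges that belong to the brackets of $w-p$.

\medskip
By Lemmas~\ref{lem:cancel} and~\ref{lem:terms}, these amounts all cancel in layer 3.

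\begin{proposition}\label{prop:bounds}
The total amount sent along any edge in the first or second step has absolute value at most $1$. If $m$ is even, it is at most $1-1/t$.
\end{proposition}

\begin{proof}
In the first step, Lemma~\ref{lem:trans} covers the case where $y$ is a transversal. Rule (a) sends at most $(s+\varepsilon)/\beta\le1$, which for $m$ even is at most $1-1/\beta\le1-1/t$. Rule (b) occurs only for $m$ odd. It sends at most 1 along a bracket edge, and at most $1/(t-s)\le1/2$ along any other edge. Rule (c) sends at most $(s+\varepsilon)/t$. Lemma~\ref{lem:terms} now gives the stated bounds.

For the second step, fix $[w,y']_\eta$ with $s=s(w)\ge1$, and put $s'=s(y')$. Call $[w,y'+q]_\eta$ a \emph{source} if it is joined to $[w,y']_\eta$ by an edge that is not a bracket edge. There are $s'$ sources in which $q$ completes a bracket of $y'$ to $11$, and these have $\beta=s'-1$. There is at most one more, with $q=*$ and $\beta=s'$. All sources have the same $s$ and $\varepsilon$.

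Fix a bracket edge at $[w,y']_\eta$. If $s\ge2$, a source using rule (c) contributes at most $1/(t(s-1))$ to it for each of the other $s-1$ brackets of $w$. It also contributes at most $\varepsilon/(ts)$ for the spare term. Its contribution is therefore at most
\begin{equation}\label{eq:source}
\frac1t\Bigl(1+\frac{\varepsilon}{s}\Bigr)\quad\text{if } s\ge2,
\qquad\qquad \frac{\varepsilon}{t}\quad\text{if } s=1 .
\end{equation}
At most $s$ sources have $\beta<s$: there are none if $s'>s$, exactly $s$ if $s'=s$, and at most $s'+1$ if $s'<s$. So rule (c) accounts for at most $(s+\varepsilon)/t$ in all.

A source using rule (b) contributes only if $\varepsilon=1$, and then $\beta=s\equiv t\pmod2$. It cannot have $q=*$, since a $t$-set containing $*$ has $\beta\equiv t-1\pmod2$. Hence $s'=s+1$, and no source uses rule (c). There are then $s+1$ contributing sources, each giving at most $1/(s(t-s))\le1/(2s)$. The total is at most 1.
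\end{proof}

Only the core terms remain. Two distinct core sets in $P$, or in $Q$, differ in at least four positions. So a $(t+1)$-set contains at most one core set, and a $(t-1)$-set lies in at most one. A vertex $[w,y']_\eta$ of layer 2 therefore still holds the amount
\begin{equation}\label{eq:core}
C([w,y']_\eta)=\frac{\eta}{t}\,g([w_0,y_0]_\eta)
\end{equation}
if there are core sets $w_0\subset w$ and $y_0\supset y'$. Otherwise it holds nothing, and we put $C=0$. The weights assigned so far sum to $-C$ at each vertex of layer 2, and to zero at every other vertex.

\begin{proposition}\label{prop:even}
If $m$ is even and $t\ge3$, then $g$ has a weighting.
\end{proposition}

\begin{proof}
Complementation exchanges the sides, preserves core sets and reverses $g$. So $C$ takes the same value at the two ends of each antipodal edge of layer 2. Give the edge this value as its weight. Now all vertex sums are zero. Add the following constants to the weights:
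\[
\begin{array}{l|c}
\text{forced edges} & 0\\
\text{antipodal edges between ties} & -1\\
\text{edges between layers 1 and 2} & -1/t\\
\text{antipodal edges of layer 2} & 1/t+(t-1)/(2t+1)\\
\text{all other edges} & -1/(2t+1)
\end{array}
\]
These constants sum to $-1$ at each vertex. In layer 2 the computation is
\[
-\frac{t+1}{t}-\frac{t-1}{2t+1}+\frac1t+\frac{t-1}{2t+1}=-1,
\]
and in the other layers it is immediate. By Proposition~\ref{prop:bounds}, all cover edges still have weights in $[-1,1]$. An antipodal edge of layer 2 has weight of absolute value at most $2/t+(t-1)/(2t+1)$. This equals $20/21$ for $t=3$ and is less than 1 for $t\ge4$.
\end{proof}

For $m$ odd, the core terms have to cancel globally. We use the familiar device of averaging over shortest paths, as in~\cite{DS}.

\begin{lemma}\label{lem:route}
Let $0<j<n$. Consider the containment graph between the $j$-subsets of an $n$-set and one of the two adjacent ranks, and let $D\in\{j,n-j\}$ be the degree of a $j$-set. Let $R$ be a function on the $j$-sets with sum zero and $|R|\le M$. Then there is a function on the edges that sums to $R(a)$ at each $j$-set $a$, sums to zero at each vertex of the other rank, and has absolute value at most $2Mj(n-j)/(nD)$.
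\end{lemma}

\begin{proof}
Let $V=\binom nj$. For each ordered pair $(a,a')$ of $j$-sets, choose a shortest path from $a$ to $a'$ uniformly at random. Put $R(a)/V$ and $-R(a)/V$ alternately on its edges, starting with $R(a)/V$. Sum over all pairs and take expectations. The sum at a $j$-set $a$ is $R(a)-V^{-1}\sum_{a'}R(a')=R(a)$, and the sums in the other rank vanish.

The path has length $2|a\setminus a'|$, whose average over all pairs is $2j(n-j)/n$. The symmetric group is transitive on the $VD$ edges. So each edge lies on $2Vj(n-j)/(nD)$ of the paths in expectation, which gives the bound.
\end{proof}

For a function $F$ on core sets, extended by zero to all $t$-sets, write
\[
F^+(w)=\sum_{p\in w}F(w-p),\qquad F^-(y')=\sum_{q\notin y'}F(y'+q),
\]
where $|w|=t+1$ and $|y'|=t-1$. Each sum has at most one nonzero summand. If $F$ has sum zero, then so do $F^+$ and $F^-$.

\begin{proposition}\label{prop:odd}
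If $m$ is odd, $t\ge3$, and $k$ is not a power of two, then $g$ has a weighting.
\end{proposition}

\begin{proof}
Here $C([w,y']_\eta)=\eta\,h^+(w)h^-(y')/t$. Let each vertex of layer 2 divide this amount equally among its $t$ outward edges. If $C\ne0$, then $s(w)\le1$ and $s(y')\le1$. By the proof of Proposition~\ref{prop:bounds}, rule (b) contributes nothing to the outward edges of such a vertex, and rule (c) contributes at most $2/t$. Their weights thus have absolute value at most $2/t+1/t^2<1$.

A vertex $[w',y']_\eta$ of layer 3 now holds
\[
R(y')=\frac{\eta}{t^2}\,h^-(y')\sum_{p\in w'}h^+(w'-p).
\]
For fixed $w'$ and $\eta$, this function has sum zero and is bounded in absolute value by $(t+2)/t^2$. The edges between layers 3 and 4 with this $w'$ and $\eta$ form the containment graph between the $(t-1)$-subsets and $(t-2)$-subsets of a $(2t+1)$-set. They have not been used so far. Send along them the amounts given by Lemma~\ref{lem:route}. All vertex sums become zero, and the new weights have absolute value at most
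\[
\frac{2(t+2)^2}{t^2(2t+1)}\le\frac{50}{63}.\qedhere
\]
\end{proof}

Putting the pieces together gives the main theorem.

\begin{theorem}\label{thm:main}
If $k\ge6$ is not a power of two, then $O_k$ is the edge-disjoint union of two regular bipartite spanning subgraphs, of degrees $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. For every $k\ge2$, the chromatic index of $O_k$ is $k+1$ if $k=3$ or $k$ is a power of two, and is $k$ otherwise.
\end{theorem}

\begin{proof}
A signing with a weighting is given by Example~\ref{ex:six} for $k=6$, by Proposition~\ref{prop:even} for odd $k\ge7$, and by Proposition~\ref{prop:odd} for the remaining even $k$. Proposition~\ref{prop:round} gives the decomposition. K\"onig's theorem, applied to each part, gives a $k$-edge-coloring. The graph $O_5$ is 5-edge-colorable by~\cite{ML}.

The Petersen graph is not 3-edge-colorable. If $k$ is a power of two, then $O_k$ has odd order $\binom{2k-1}{k-1}$, so it has no perfect matching and no $k$-edge-coloring. In these cases Vizing's theorem gives the value $k+1$.
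\end{proof}

\section{Modification of $\psi$ for powers of two}\label{sec:two}

Next we let $k\ge8$ be a power of two, so that $m=2t+1$ with $t\ge3$ odd. The construction above fails only because the number of core sets is odd. We will confine this failure to a single vertex.

Fix a core set $c$, and let $\delta$ be its indicator function. Choose $h$ with $h(c)=0$, with values $\pm1$ on the other core sets, and with sum zero. For ties in which $u$ and $v$ are both core sets, replace the formula in Definition~\ref{def:g} by
\[
g(u,v)=h(u)h(v)+\delta(u)h(v)+h(u)\delta(v).
\]
Then $g$ takes the values $\pm1$, except that it vanishes at the tie $z=(c,c)$.

\begin{proposition}\label{prop:two}
For this $g$ there is a function $\psi$ from the edges to $[-1,1]$ satisfying \textup{(W1)} and \textup{(W2)}.
\end{proposition}

\begin{proof}
The first and second steps use nothing about the core terms except that they have absolute value at most 1. So Proposition~\ref{prop:bounds} still holds. On either side,~\eqref{eq:core} becomes
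\[
C([w,y']_\eta)=\frac\eta t\,(h+\delta)^+(w)\,h^-(y')+\frac\eta t\,h^+(w)\,\delta^-(y').
\]
The first summand is disposed of exactly as in Proposition~\ref{prop:odd}, since $|(h+\delta)^+|\le1$ and $h^-$ has sum zero. This uses no edge with $y'\subset c$ between layers 2 and 3, because $h^-(y')=0$ for such $y'$.

The second summand vanishes unless $y'\subset c$. Fix such a $y'$ and a side. As a function of $w$, the summand has sum zero and is at most $1/t$ in absolute value. Apply Lemma~\ref{lem:route} with $j=t+1$ and $D=t$ to the edges between layers 2 and 3 having this $y'$. The amounts sent are at most
\[
\frac{2(t+1)}{t(2t+1)}\le\frac{8}{7t}.
\]
Since $t$ is odd, $*\in c$. It follows that the only source of $[w,y']_\eta$ is $[w,c]_\eta$, which uses rule (c). By~\eqref{eq:source}, the second step sent at most $3/(2t)$ along each of these edges. The total is at most $37/(14t)<1$.
\end{proof}

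\begin{theorem}
Let $k\ge8$ be a power of two. Then $O_k$ becomes $k$-edge-colorable after deleting $k/2$ suitable edges at one vertex, and no smaller set of edges suffices. In particular, $O_k$ has $k$ pairwise disjoint maximum matchings.
\end{theorem}

\begin{proof}
Split $z$ into two vertices $z_+$ and $z_-$, where $z_\eta$ keeps the $k/2$ edges leading to side $\eta$. Let both $f_+$ and $f_-$ give $z_\eta$ the color $\eta$, and regard its edges as free. These edges have weight 0, and $k/2$ is even. So the rounding in Proposition~\ref{prop:round} applies. It divides the split graph into two bipartite graphs of maximum degree $k/2$, and K\"onig's theorem gives a $k$-edge-coloring. Now delete $z_-$.

Let $N$ be the order of $O_k$. We have colored $kN/2-k/2=k(N-1)/2$ of its edges. As $N$ is odd, a matching has at most $(N-1)/2$ edges. So each color class is a maximum matching, and no larger set of edges can be colored.
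\end{proof}

\section{Relation to counting colorings}\label{sec:count}

The weighting $\psi$ is close to zero away from the ties. This leaves a great deal of freedom in Proposition~\ref{prop:round}, enough to match the general upper bound on the number of colorings. We use three known estimates.
\begin{enumerate}
\item A $d$-regular bipartite graph on $N$ vertices has at least $(d/e)^{N/2}$ perfect matchings. This follows from the theorem of Egorychev and Falikman on permanents~\cite{E,F}.
\item A $d$-regular simple graph on $N$ vertices has at most $(d!)^{N/(2d)}$ perfect matchings. This is due to Kahn and Lov\'asz; see~\cite{AF}.
\item A loopless graph whose degrees $d_x$ are all even has at least $\prod_x2^{-d_x/2}\binom{d_x}{d_x/2}$ Eulerian orientations~\cite{S1}.
\end{enumerate}

\begin{lemma}\label{lem:many}
Let $k$ tend to infinity through values that are not powers of two, and let $N=\binom{2k-1}{k-1}$. Then there are at least $2^{(1-o(1))kN/2}$ decompositions $(G_+,G_-)$ as in Theorem~\ref{thm:main}.
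\end{lemma}

\begin{proof}
Each layer has at most $2\binom mt^2=O(N/\sqrt k)$ vertices. An edge that meets none of the layers $0,\dots,4$ has $|\psi|\le1/k$. Hence $\sum_e|\psi(e)|=o(kN)$.

Keep the forced weights and the vertex sums fixed, and minimize the sum of the absolute values of the weights, subject to their lying in $[-1,1]$. Write each free weight as a difference of two variables in $[0,1]$. This gives a linear program with a totally unimodular matrix and integer data. So there is a minimizer with values in $\{-1,0,1\}$.

Let $Z$ be its set of edges of weight 0. Then $Z$ consists of free edges, so it is bipartite, and $|Z|=(1-o(1))kN/2$. Each vertex sum is congruent to $k$ modulo 2, so all degrees in $Z$ are even. Given an Eulerian orientation of $Z$, assign weight $1$ or $-1$ to each edge of $Z$ according to its direction across the bipartition. The result is a weighting with values $\pm1$, and hence a decomposition. By (3), there are at least $2^{|Z|}(k+1)^{-N}$ such orientations.
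\end{proof}

\begin{theorem}
As $k$ tends to infinity through values that are not powers of two, the number of proper edge colorings of $O_k$ with the colors $1,\dots,k$ is
\[
\Bigl((1+o(1))\,\frac{k}{e^2}\Bigr)^{kN/2},\qquad N=\binom{2k-1}{k-1}.
\]
\end{theorem}

\begin{proof}
Choosing the color classes one at a time and using (2) gives the upper bound $\prod_{d=1}^k(d!)^{N/(2d)}$. By Stirling's formula this has the stated form.

For the lower bound, let $r=\lfloor k/2\rfloor$. For each decomposition in Lemma~\ref{lem:many}, color $G_+$ with $1,\dots,r$ and $G_-$ with the other colors. By (1), this can be done in at least
\[
\bigl(r!\,(k-r)!\,e^{-k}\bigr)^{N/2}=\Bigl((1+o(1))\,\frac{k}{2e^2}\Bigr)^{kN/2}
\]
ways. Different decompositions give different colorings, and Lemma~\ref{lem:many} supplies the remaining factor.
\end{proof}

\end{document}
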